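\documentclass[a4paper,12pt]{article}

\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Cosc}{\mathrm{Conv}_{\mathrm{sc}}(\R^n)}
\newcommand{\Coco}{\mathrm{Conv}_{\mathrm{cd}}(\R^n)}
\newcommand{\Cofi}{\mathrm{Conv}(\R^n,\R)}
\newcommand{\sg}{\nabla^{\mathrm{s}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Val}{Val}

\newtheorem{theorem}{Theorem}[section]
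\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Goodey--Weil theorem in all degrees for valuations on convex bodies and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximation theorem of Knoerr and Ulivelli for $1$-epi-homogeneous valuations on convex functions is extended to all degrees, with the same number of terms. It is shown that integrals against a single mixed Monge--Amp\`ere measure, with one fixed reference function, are dense among the continuous, epi-translation invariant valuations of a given degree. On convex bodies, every continuous, translation invariant valuation of intermediate degree is shown to be a limit of differences of two mixed volumes. This is the optimal form of McMullen's conjecture with respect to the number of terms.
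\end{abstract}

\section{Introduction}

Let $n\ge1$, and let $\K^{n+1}$ be the space of convex bodies (non-empty, compact, convex sets) in $\R^{n+1}$ with the Hausdorff metric. A map $Y:\K^{n+1}\to\R$ is a \emph{valuation} if
\[
Y(K\cup L)+Y(K\cap L)=Y(K)+Y(L)
\]
whenever $K\cup L$ is convex. We write $\Val_k$ for the space of continuous, translation invariant valuations on $\K^{n+1}$ that are homogeneous of degree $k$. Its basic elements are the mixed volumes $K\mapsto V(K[k],L_1,\dots,L_{n+1-k})$, where $[k]$ means that an entry is repeated $k$ times. We refer to \cite[Chapter 6]{Schneider} for the classical theory.

Replacing unions and intersections by pointwise minima and maxima, one obtains valuations on spaces of functions. We consider the space $\Cosc$ of proper, lower semi-continuous, convex functions $u:\R^n\to(-\infty,+\infty]$ with $u(x)/|x|\to+\infty$ as $|x|\to\infty$, with the topology of epi-convergence. The functions whose domain $\dom(u)=\{u<+\infty\}$ is compact form the subspace $\Coco$. The Fenchel--Legendre transform
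\[
u^*(y)=\sup_{x\in\R^n}\big(x\cdot y-u(x)\big)
\]
maps $\Cosc$ onto the space $\Cofi$ of finite convex functions. A valuation $Z$ on $\Cosc$ is \emph{epi-translation invariant} if $Z(u(\cdot-x)+c)=Z(u)$ for $x\in\R^n$ and $c\in\R$. It is \emph{epi-homogeneous of degree $k$} if $Z(t\,u(\cdot/t))=t^kZ(u)$ for $t>0$. Colesanti, Ludwig, and Mussnig \cite{CLMhom} proved that a continuous, epi-translation invariant valuation splits into epi-homogeneous components of degrees $0,\dots,n$. The component of degree $0$ is constant, and they determined the one of degree $n$.

\begin{theorem}[Colesanti, Ludwig, and Mussnig \cite{CLMhom}]\label{thm:CLM}
The continuous, epi-translation invariant valuations on $\Cosc$ that are epi-homogeneous of degree $n$ are exactly the maps
\[
u\mapsto\int_{\dom(u)}\zeta(\nabla u(x))\,dx,\qquad \zeta\in C_c(\R^n).
\]
\end{theorem}

Knoerr and Ulivelli \cite{KU} derived this from McMullen's description of $\Val_n$ \cite{McMullen}. Their tool is the map that sends $K\in\K^{n+1}$ to the function
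\[
\lfloor K\rfloor(x)=\inf\{t\in\R:(x,t)\in K\}
\]
in $\Coco$. At the other end of the range of degrees, they found a functional counterpart of the following theorem.

\begin{theorem}[Goodey and Weil \cite{GW}]\label{thm:GW}
For every $Y\in\Val_1$ there are $L_j,W_j\in\K^{n+1}$ such that
\[
Y(K)=\lim_{j\to\infty}\big(V(K,L_j[n])-V(K,W_j[n])\big)
\]
uniformly on compact subsets of $\K^{n+1}$.
\end{theorem}

\begin{theorem}[Knoerr and Ulivelli \cite{KU}]\label{thm:KU}
Let $Z$ be a continuous, epi-translation invariant valuation on $\Cosc$ that is epi-homogeneous of degree $1$. Then $Z$ is the limit, uniformly on compact sets, of continuous, epi-translation invariant valuations $Z_j$ that are given on $\Coco$ by
\[
Z_j(u)=\int_{\dom(\ell_j)}u^*(\nabla\ell_j(x))\,dx-\int_{\dom(w_j)}u^*(\nabla w_j(x))\,dx
\]
for suitable $\ell_j,w_j\in\Coco$.
\end{theorem}

In the intermediate degrees, the known results need many more terms. Alesker \cite{Alesker01} confirmed McMullen's conjecture that mixed volumes span a dense subspace of $\Val_k$. Knoerr \cite{KnoerrMixed} showed that linear combinations of at most
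\begin{equation}\label{eq:oldbound}
2\binom{\binom{n+2}{2}+n-k}{n-k}
\end{equation}
mixed volumes are already dense; see also \cite[Section 5]{KnoerrArea}. His proof represents every smooth valuation as a finite combination of mixed volumes, a fact that was independently observed by van Handel (see \cite{KnoerrMixed}). On convex functions, the place of mixed area measures is taken by the mixed Monge--Amp\`ere measures $\MA(v_1,\dots,v_n)$, see \cite{Alesker19,CLM3} and Section \ref{sec:functions}. Knoerr \cite{KnoerrMA,KnoerrSmooth,KnoerrPWS} proved that a dense set of valuations of degree $k$ is given by sums of integrals against such measures. The number of measures in these sums is the number of linearly independent $k\times k$ minors of a symmetric $n\times n$ matrix.

Our first result shows that two terms, as in Theorem \ref{thm:KU}, are enough in every degree. Let $U_R$ be the open ball of radius $R$ about the origin of $\R^n$.

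\begin{theorem}\label{thm:twoterms}
Let $1\le k\le n$, and let $Z$ be a continuous, epi-translation invariant valuation on $\Cosc$ that is epi-homogeneous of degree $k$. Then there are $R>0$ and functions $\ell_j,w_j\in\Coco$ with the following properties:
\begin{enumerate}
\item For each $j$, the functions $\ell_j^*$ and $w_j^*$ agree outside a compact subset of $U_R$.
\item For each $j$, the formula
\begin{align*}
Z_j(u)={}&\int_{U_R}u^*\,d\MA\big(u^*[k-1],\ell_j^*[n+1-k]\big)\\
&-\int_{U_R}u^*\,d\MA\big(u^*[k-1],w_j^*[n+1-k]\big)
\end{align*}
defines a continuous, epi-translation invariant valuation on $\Cosc$.
\item $Z_j\to Z$ uniformly on compact subsets of $\Cosc$.
\end{enumerate}
\end{theorem}

The case $k=1$ gives Theorem \ref{thm:KU}, as we check at the end of Section \ref{sec:prooffunctions}. We obtain Theorem \ref{thm:twoterms} from a representation by a single integral, in which the reference function does not depend on the valuation or on its degree.

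\begin{theorem}\label{thm:onemeasure}
There exists $\ell\in\Coco$ such that the following holds for all $1\le k\le n$. A map $Z:\Cosc\to\R$ is a continuous, epi-translation invariant valuation that is epi-homogeneous of degree $k$, if and only if there are $R>0$ and $\zeta_j\in C_c^\infty(U_R)$ such that
\[
Z(u)=\lim_{j\to\infty}\int_{\R^n}\zeta_j\,d\MA\big(u^*[k],\ell^*[n-k]\big)
\]
uniformly on compact subsets of $\Cosc$. One can take $\ell=\lfloor M\rfloor$ for every $M$ in a dense $G_\delta$ subset of $\K^{n+1}$.
\end{theorem}

For $k=n$, these integrals are the ones in Theorem \ref{thm:CLM}. Continuous, epi-translation invariant valuations on $\Coco$ extend to $\Cosc$ by a result of Hofst\"atter and Knoerr \cite{HK}, so both theorems also describe the valuations on $\Coco$.

The same method applies to convex bodies. It extends Theorem \ref{thm:GW} to all degrees and replaces the bound \eqref{eq:oldbound} by $2$. Below, $S(K_1,\dots,K_n)$ is the mixed area measure.

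\begin{theorem}\label{thm:bodies}
There is a dense $G_\delta$ set $\mathcal G\subset\K^{n+1}$ such that for all $M\in\mathcal G$, $1\le k\le n$, and $Y:\K^{n+1}\to\R$ the following are equivalent:
\begin{enumerate}
\item $Y\in\Val_k$.
\item There are $\eta_j\in C^\infty(\sph^n)$ such that, uniformly on compact sets,
\[
Y(K)=\lim_{j\to\infty}\int_{\sph^n}\eta_j\,dS(K[k],M[n-k]).
\]
\item There are $L_j\in\K^{n+1}$ and $t_j>0$ such that, uniformly on compact sets,
\[
Y(K)=\lim_{j\to\infty}\big(V(K[k],L_j[n+1-k])-t_jV(K[k],M[n+1-k])\big).
\]
\end{enumerate}
\end{theorem}

One term does not suffice, the limit cannot be omitted, and for $2\le k\le n-1$ the body $M$ cannot be a ball; see the end of Section \ref{sec:proofbodies}. We find $M$ by a Baire category argument and do not exhibit an explicit example. The density theorems of Alesker and Knoerr are used in the proofs, and are not reproved.

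Let us describe the idea. In \cite{KnoerrMixed}, an arbitrary matrix field in a mixed discriminant is written, point by point, as a combination of the Hessians of several fixed functions. With a single function $g$ this is impossible, since the multiples of $D^2g(x)$ fill only a line. However, after integration a matrix field matters only modulo symmetric gradients. We show that, modulo symmetric gradients, every field is close to a scalar multiple of $D^2g$ once suitable fine oscillations have been added to $g$. The oscillations are nested layers, as in the laminate constructions of convex integration \cite{CFM,Kirchheim,MS}, where Baire category arguments are also customary. Since Monge--Amp\`ere measures can concentrate on lower dimensional sets, we may not discard errors on sets of small volume. All our estimates are therefore pointwise matrix inequalities.

Section \ref{sec:prelim} collects the background. The oscillations are constructed in Section \ref{sec:osc}, which is independent of valuation theory. In Section \ref{sec:universal} we deduce that one generic function can replace all reference functions in a mixed Monge--Amp\`ere measure. Section \ref{sec:prooffunctions} contains the proofs of Theorems \ref{thm:twoterms} and \ref{thm:onemeasure}, and Section \ref{sec:proofbodies} that of Theorem \ref{thm:bodies}.

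\section{Preliminaries}\label{sec:prelim}

We write $B_R$ for the closed ball of radius $R$ about the origin, in the Euclidean space at hand. For symmetric matrices, $|A|$ is the operator norm, $\langle A,B\rangle=\tr(AB)$, and $A\ge B$ means that $A-B$ is positive semi-definite. The following fact is used without comment: if $F:X\times C\to\R$ is continuous, $X$ is a metric space, and $C$ is a compact metric space, then $F(x,\cdot)$ depends continuously on $x$ in the supremum norm.

\subsection{Convex bodies}

For the facts in this subsection we refer to \cite{Schneider}. The space $\K^{n+1}$ is complete. Mixed volumes are continuous, mixed area measures are weakly continuous and $\mathrm O(n+1)$-covariant, and
\begin{equation}\label{eq:mixedvolume}
V(L,K_1,\dots,K_n)=\frac1{n+1}\int_{\sph^n}h_L\,dS(K_1,\dots,K_n),
\end{equation}
where $h_L$ is the support function of $L$. We equip $\Val_k$ with the norm $\|Y\|=\sup_{K\subset B_1}|Y(K)|$. By homogeneity, it describes uniform convergence on compact sets. The space $\Val_k$ is separable, because the bodies contained in $B_1$ form a compact metric space.

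\begin{theorem}[Alesker \cite{Alesker01}]\label{thm:Alesker}
The valuations $K\mapsto V(K[k],L_1,\dots,L_{n+1-k})$ with $L_i\in\K^{n+1}$ span a dense subspace of $\Val_k$.
\end{theorem}

A body $M$ is of class $C^\infty_+$ if $h_M$ is smooth on $\R^{n+1}\setminus\{0\}$ with Hessian of rank $n$. Such bodies are dense in $\K^{n+1}$. For $K\in\K^{n+1}$ we put
\[
g_K=h_K(\cdot,-1)=\lfloor K\rfloor^*\in\Cofi.
\]
The map $K\mapsto g_K$ is continuous and Minkowski linear.

\begin{lemma}\label{lem:perturb}
Let $M_0$ be of class $C^\infty_+$. Then $D^2g_{M_0}$ is positive definite everywhere. If $\psi\in C_c^\infty(\R^n)$ and $D^2(g_{M_0}+\psi)$ is positive definite everywhere, then $g_{M_0}+\psi=g_M$ for a body $M$ whose Hausdorff distance from $M_0$ is at most $\sup|\psi|$.
\end{lemma}

\begin{proof}
If $h$ is smooth and $1$-homogeneous, then $(y,-1)$ lies in the kernel of $D^2h(y,-1)$. Hence this matrix is positive semi-definite of rank $n$ exactly when $h(\cdot,-1)$ has positive definite Hessian at $y$. This gives the first claim.

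Define $h(y,-s)=h_{M_0}(y,-s)+s\psi(y/s)$ for $s>0$, and $h=h_{M_0}$ elsewhere. As $\psi$ has compact support, $h$ is smooth away from the origin, and its Hessian is positive semi-definite there. So $h$ is convex and $1$-homogeneous, that is, $h=h_M$ for some body $M$. Finally, $|h-h_{M_0}|\le\sup|\psi|$ on $\sph^n$.
\end{proof}

\subsection{Convex functions}\label{sec:functions}

On $\Cofi$, epi-convergence is locally uniform convergence, and $u\mapsto u^*$ is a homeomorphism from $\Cosc$ onto $\Cofi$ \cite[Theorems 7.17 and 11.34]{RW}. Put $Z^*(u^*)=Z(u)$. Then $Z$ is a continuous, epi-translation invariant valuation that is epi-homogeneous of degree $k$ if and only if $Z^*$ is a continuous valuation on $\Cofi$ that is $k$-homogeneous and unchanged when an affine function is added to its argument \cite{CLMhom}. We denote the space of these valuations $Z^*$ by $\mathcal V_k$ and give it the topology of uniform convergence on compact sets.

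The Monge--Amp\`ere measure $\MA(v)$ of $v\in\Cofi$ assigns to a Borel set the volume of its image under the subdifferential of $v$. Its polarization $\MA(v_1,\dots,v_n)$ has the following properties, see \cite[Section 4]{CLM3}. It is a non-negative Radon measure, symmetric in its arguments and linear in each of them with respect to non-negative combinations. It is jointly weakly continuous and does not change when affine functions are added. Its restriction to an open set depends only on the restrictions of the $v_i$ to that set. For $\zeta\in C_c(\R^n)$ and $q_i\in\Cofi$, the map $v\mapsto\int\zeta\,d\MA(v[k],q_1,\dots,q_{n-k})$ belongs to $\mathcal V_k$.

For smooth $v_i$, the density of $\MA(v_1,\dots,v_n)$ is the mixed discriminant $\det(D^2v_1,\dots,D^2v_n)$. Given smooth convex $v_1,\dots,v_{n-1}$, define a field $T=T(v_1,\dots,v_{n-1})$ of symmetric matrices by
\begin{equation}\label{eq:T}
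\langle A,T\rangle=\det(D^2v_1,\dots,D^2v_{n-1},A)\quad\text{for all symmetric }A.
\end{equation}
Then
\begin{equation}\label{eq:DPT}
T\ge0\qquad\text{and}\qquad\operatorname{div}T=0.
\end{equation}
The first property is the non-negativity of mixed discriminants of positive semi-definite matrices. The second follows by polarization from the fact that the cofactor matrix of a Hessian is divergence free. Fields satisfying \eqref{eq:DPT} are the divergence-free positive tensors of Serre \cite{Serre}.

Let $\sph^n_-=\{N\in\sph^n:N_{n+1}<0\}$. For $\eta\in C_c^\infty(\sph^n_-)$ put
\[
\hat\eta(y)=\sqrt{1+|y|^2}\;\eta\bigg(\frac{(y,-1)}{\sqrt{1+|y|^2}}\bigg).
\]
The map $\eta\mapsto\hat\eta$ is a bijection onto $C_c^\infty(\R^n)$, and
\begin{equation}\label{eq:chart}
\int_{\sph^n}\eta\,dS(K_1,\dots,K_n)=\int_{\R^n}\hat\eta\,d\MA(g_{K_1},\dots,g_{K_n}).
\end{equation}
If all $K_i$ equal $K$, this is the area formula for the graph of $\lfloor K\rfloor$, see \cite[Section 3]{KU}. The general case follows by polarization.

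We measure errors on the compact set
\[
\Lip=\{v\in\Cofi: v(0)=0,\ v\text{ is $1$-Lipschitz}\}.
\]
If $v\in\Cofi$ is $c$-Lipschitz on $B_R$, with $c>0$, then $x\mapsto\min_{y\in B_R}(v(y)+c|x-y|)$ is convex, is $c$-Lipschitz, and equals $v$ on $B_R$. Therefore
\begin{equation}\label{eq:lipext}
v=v(0)+c\,v'\ \text{ on }B_R\quad\text{for some }v'\in\Lip.
\end{equation}

\begin{lemma}\label{lem:convergence}
Let $F_j,F\in\mathcal V_k$, and suppose that each $F_j(v)$ depends only on $v|_{B_R}$. If $F_j\to F$ uniformly on $\Lip$, then $F_j\to F$ in $\mathcal V_k$.
\end{lemma}

\begin{proof}
By homogeneity, $F_j(v)\to F(v)$ for all Lipschitz $v$. Thus $F$ takes the same value on any two Lipschitz functions that agree on $B_R$. By \eqref{eq:lipext} for larger and larger balls, every $v\in\Cofi$ is a limit of Lipschitz convex functions that agree with $v$ on $B_R$. So $F(v)$ depends only on $v|_{B_R}$ for all $v$. The members of a compact subset of $\Cofi$ have a common Lipschitz constant $c$ on $B_R$. On this subset, \eqref{eq:lipext} gives $|F_j-F|\le c^k\sup_\Lip|F_j-F|$.
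\end{proof}

We need the following description of smooth valuations. It is proved for complex-valued valuations, and the real version follows by taking real parts.

\begin{theorem}[Knoerr {\cite[Theorem D]{KnoerrPWS}}]\label{thm:Knoerr}
Let $F\in\mathcal V_k$, and assume that the map $\R^n\to\mathcal V_k$, $x\mapsto[v\mapsto F(v(\cdot+x))]$, is smooth. Then $F$ is a finite sum of valuations
\[
v\mapsto\int_{\R^n}\varphi\,d\MA(v[k],q_1,\dots,q_{n-k}),
\]
where $\varphi\in C_c^\infty(\R^n)$ and the $q_i$ are positive semi-definite quadratic forms.
\end{theorem}

\section{From scalar densities to matrix fields}\label{sec:osc}

\subsection{Admissible triples}

In this section we work in $\R^d$ and argue by induction on $d$. Let $C_b^\infty$ denote the smooth scalar, vector, or symmetric matrix valued maps on $\R^d$ that are bounded together with each of their derivatives. For a matrix field $A$, we write $A\succ0$ if there is $\delta>0$ with $A(x)\ge\delta I$ for all $x$. For vectors $x,y$ and a vector field $a$, put
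\[
x\odot y=\tfrac12(xy^T+yx^T),\qquad \sg a=\tfrac12(Da+Da^T).
\]
Then $\sg(fa)=f\sg a+\nabla f\odot a$ and $\sg\nabla\psi=D^2\psi$ for scalar functions $f,\psi$.

\begin{definition}
Let $G,E,P\in C_b^\infty$ be symmetric matrix fields with $G\succ0$ and $P\succ0$. The triple $(G,E,P)$ is \emph{admissible} if there are functions $\psi,f\in C_b^\infty$ and vector fields $a,b\in C_b^\infty$ such that, for both choices of the sign,
\begin{equation}\label{eq:admissible}
G+D^2\psi\succ0,\qquad P+\sg b\pm\big(f\,(G+D^2\psi)-E-\sg a\big)\succ0.
\end{equation}
We call $(\psi,f,a,b)$ \emph{correctors} for the triple.
\end{definition}

Thus $E$ is a scalar multiple of the perturbed field $G+D^2\psi$ up to an error controlled by $P$, all modulo symmetric gradients. The aim of this section is to show that the error can be made arbitrarily small.

\begin{proposition}\label{prop:main}
Let $G,E\in C_b^\infty$ be symmetric matrix fields with $G\succ0$, and let $\varepsilon>0$. Then $(G,E,\varepsilon I)$ has correctors that are supported in $\supp E+B_\varepsilon$ and satisfy $|\psi|+|\nabla\psi|\le\varepsilon$.
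\end{proposition}

Four rules follow directly from the definition.
\begin{enumerate}
\item[(R1)] If $(G,E,P)$ is admissible and $c>0$, then so is $(G,\pm cE,cP)$. One multiplies $f,a$ by $\pm c$ and $b$ by $c$.
\item[(R2)] If $(G,E,P)$ is admissible and $-P_1\le E_1\le P_1$, then $(G,E+E_1,P+P_1)$ is admissible with the same correctors.
\item[(R3)] If $G\succ0$, $\psi_0,a_0\in C_b^\infty$, and $(G+D^2\psi_0,E+\sg a_0,P)$ is admissible, then so is $(G,E,P)$. One adds $\psi_0$ to $\psi$ and $a_0$ to $a$.
\item[(R4)] If $(G,E,P)$ is constant and admissible and $A$ is an invertible symmetric matrix, then $(AGA,AEA,APA)$ is admissible. The new correctors are $\psi(Ax)$, $f(Ax)$, $Aa(Ax)$, and $Ab(Ax)$.
\end{enumerate}

\subsection{Gluing and layering}

For each constant admissible triple $(G_0,E_0,P)$ we fix correctors. They are bounded, and the inequalities in \eqref{eq:admissible} are uniformly strict. Hence there are $\rho,\delta>0$ such that the left-hand sides in \eqref{eq:admissible} are at least $\delta I$ whenever $G_0$ is replaced by a matrix $G'$ with $|G'-G_0|\le\rho$. We call any such $\rho$ a \emph{tolerance} of the triple.

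\begin{lemma}\label{lem:glue}
Let $(G_i,E_i,P)$, $1\le i\le p$, be constant admissible triples with the same $P$ and with tolerances $\rho_i$. Let $G\in C_b^\infty$ with $G\succ0$, and let $\chi_i,\beta_i\in C_b^\infty$ be functions such that
\begin{enumerate}
\item the $\chi_i$ have pairwise disjoint supports and $0\le\chi_i\le1$,
\item $|\beta_i|\le1$, and $\chi_i=1$ on $\supp\beta_i$,
\item $|G-G_i|\le\rho_i$ on $\supp\chi_i$.
\end{enumerate}
Then $(G,\sum_i\beta_iE_i,P)$ is admissible. The correctors can be chosen with supports in $\bigcup_i\supp\chi_i$ and with $\sup(|\psi|+|\nabla\psi|)$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $(\psi_i,f_i,a_i,b_i)$ be the correctors of the $i$-th triple. For $\lambda\ge1$ put
\begin{align*}
\psi(x)&=\lambda^{-2}\sum_i\chi_i(x)\psi_i(\lambda x), & f(x)&=\sum_i\beta_i(x)f_i(\lambda x),\\
b(x)&=\lambda^{-1}\sum_i\chi_i(x)b_i(\lambda x), & a(x)&=\lambda^{-1}\sum_i\beta_i(x)a_i(\lambda x).
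\end{align*}
Then $|\psi|+|\nabla\psi|=O(1/\lambda)$. Outside the supports of the $\chi_i$, condition \eqref{eq:admissible} reduces to $G\succ0$ and $P\succ0$. For $x\in\supp\chi_i$ set
\begin{align*}
H&=G(x)+(D^2\psi_i)(\lambda x),\\
X&=f_i(\lambda x)H-E_i-(\sg a_i)(\lambda x),\\
Q&=P+(\sg b_i)(\lambda x).
\end{align*}
By the third assumption, $H\ge\delta I$ and $Q\pm X\ge\delta I$ with $\delta>0$ independent of $x$ and $\lambda$. Taking convex combinations gives $Q\pm\beta_iX\ge\delta I$. Since $\beta_i\chi_i=\beta_i$, we have at $x$
\begin{align*}
G+D^2\psi&=(1-\chi_i)G+\chi_iH+O(1/\lambda),\\
P+\sg b\pm\big(f(G+D^2\psi)-\beta_iE_i-\sg a\big)&=(1-\chi_i)P+\chi_i(Q\pm\beta_iX)+O(1/\lambda),
\end{align*}
where the error terms are uniform in $x$. Hence \eqref{eq:admissible} holds for large $\lambda$.
\end{proof}

For a unit vector $\xi$ and $0<\kappa\le1$, let
\[
I_{\xi,\kappa}=I-(1-\kappa)\,\xi\odot\xi.
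\]
This matrix has the eigenvalue $\kappa$ in the direction $\xi$ and is the identity on $\xi^\perp$. The next lemma lets us produce a matrix of the form $\xi\odot y$ inside layers orthogonal to $\xi$, in which $G$ may be as degenerate in the direction $\xi$ as we like.

\begin{lemma}\label{lem:layer}
Let $P$ be constant and $y_1,y_2\in\R^d$. If $(I_{\xi,\kappa},\xi\odot y_i,P)$ is admissible for $i=1,2$, then $(I,\frac18\,\xi\odot(y_1+y_2),P)$ is admissible.
\end{lemma}

\begin{proof}
Choose smooth $1$-periodic functions $\chi_i,\beta_i:\R\to[0,1]$ as follows. Modulo $\Z$, the supports of $\chi_1$ and $\chi_2$ lie in $(0,\frac14)$ and $(\frac14,\frac12)$, respectively. Moreover, $\chi_i=1$ on $\supp\beta_i$, and $\beta_i$ has mean value $\frac18$. Choose also a smooth $1$-periodic function $s\ge\kappa-1$ with mean value zero that equals $\kappa-1$ on $[0,\frac12]$.

The field $G(x)=I+s(\xi\cdot x)\,\xi\odot\xi$ satisfies $G\succ0$, and it equals $I_{\xi,\kappa}$ on the support of $\chi_i(\xi\cdot x)$. By Lemma \ref{lem:glue}, the triple $(G,E,P)$ is admissible for $E(x)=\sum_i\beta_i(\xi\cdot x)\,\xi\odot y_i$. There are smooth periodic functions $h,h_1,h_2$ with $h''=s$ and $h_i'=\beta_i-\frac18$. Then
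\[
G=I+D^2\big[h(\xi\cdot x)\big],\qquad E=\tfrac18\,\xi\odot(y_1+y_2)+\sg\big[h_1(\xi\cdot x)y_1+h_2(\xi\cdot x)y_2\big],
\]
and (R3) applies.
\end{proof}

\subsection{Induction on the dimension}

We first treat constant fields of a special form.

\begin{lemma}\label{lem:constant}
Let $d\ge2$, and assume that Proposition \ref{prop:main} holds in dimension $d-1$. If $G$ is a positive definite matrix, $\nu\cdot\tau=0$, and $\varepsilon>0$, then $(G,\nu\odot G\tau,\varepsilon I)$ is admissible.
\end{lemma}

\begin{proof}
In the first three steps, $\nu$ and $\tau$ are orthonormal and $0<\varepsilon<1$.

\emph{Step 1: using the induction hypothesis.} Put $\gamma=(\nu+\tau)/\sqrt2$ and $\xi=(\nu-\tau)/\sqrt2$. These vectors are orthonormal. By assumption, $(I,\gamma\odot\gamma,\varepsilon I)$ has correctors in the space $\xi^\perp$. Extend them to $\R^d$ so that they are constant in the direction $\xi$. For the triple $(I_{\xi,\kappa},\gamma\odot\gamma,\varepsilon I)$, the matrices in \eqref{eq:admissible} are then block diagonal with respect to $\xi^\perp\oplus\R\xi$, and their new diagonal entries are $\kappa$ and $\varepsilon\pm\kappa f$. Since $f$ is bounded, this triple is admissible for small $\kappa$. By (R2), so is
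\[
\big(I_{\xi,\kappa},\ \gamma\odot\gamma-2\nu\odot\nu,\ \varepsilon I+2\nu\odot\nu\big).
\]
From $\sqrt2\,\nu=\gamma+\xi$ we get $\gamma\odot\gamma-2\nu\odot\nu=-\xi\odot(2\gamma+\xi)$. Lemma \ref{lem:layer} with $y_1=y_2$ therefore shows that
\[
\big(I,\ \tfrac14(\gamma\odot\gamma-2\nu\odot\nu),\ \varepsilon I+2\nu\odot\nu\big)
\]
is admissible.

\emph{Step 2: cancelling the term $\tau\odot\tau$.} We also have
\[
\gamma\odot\gamma-2\nu\odot\nu=\tau\odot(\nu+\tfrac12\tau)-\tfrac32\,\nu\odot\nu.
\]
Put $P=\varepsilon I+3\nu\odot\nu$. By Step 1 and (R2), the triple $(I,\frac14\tau\odot(\nu+\frac12\tau),P)$ is admissible. Replacing $\tau$ by $-\tau$ and changing the sign with (R1), we see that $(I,\frac14\tau\odot(\nu-\frac12\tau),P)$ is admissible too. Now use Lemma \ref{lem:layer} with $\tau$ in place of $\xi$ and with $\kappa=1$. It shows that
\begin{equation}\label{eq:rankone}
\big(I,\ \tfrac1{16}\,\nu\odot\tau,\ \varepsilon I+3\nu\odot\nu\big)
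\end{equation}
is admissible.

\emph{Step 3: removing the error $3\nu\odot\nu$.} Apply (R4) to \eqref{eq:rankone} with $A=I_{\nu,\sqrt\varepsilon}$. Since $A\nu=\sqrt\varepsilon\,\nu$ and $A\tau=\tau$, we obtain the admissible triple
\[
\big(I_{\nu,\varepsilon},\ \tfrac{\sqrt\varepsilon}{16}\,\nu\odot\tau,\ \varepsilon I_{\nu,\varepsilon}+3\varepsilon\,\nu\odot\nu\big).
\]
Its last entry is at most $4\varepsilon I$. By (R2) and (R1), the triple $(I_{\nu,\varepsilon},\frac1{16}\nu\odot\tau,4\sqrt\varepsilon\,I)$ is admissible. Lemma \ref{lem:layer} with $\nu$ in place of $\xi$ yields the admissibility of $(I,\frac1{64}\nu\odot\tau,4\sqrt\varepsilon\,I)$.

\emph{Step 4: the general case.} As $\varepsilon$ was arbitrary, (R1) and (R2) show that $(I,\nu\odot\tau,\varepsilon I)$ is admissible for all orthogonal $\nu,\tau$ and all $\varepsilon>0$. Apply this to the orthogonal vectors $G^{-1/2}\nu$ and $G^{1/2}\tau$, and use (R4) with $A=G^{1/2}$. We find that $(G,\nu\odot G\tau,\varepsilon G)$ is admissible for all $\varepsilon>0$, and the claim follows from (R2).
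\end{proof}

Next we allow variable coefficients. The members of a partition of unity have overlapping supports, so Lemma \ref{lem:glue} does not apply to them directly. We separate them by moving them into different families of thin layers orthogonal to $\nu$.

\begin{lemma}\label{lem:variable}
Let $d\ge2$, and assume that Proposition \ref{prop:main} holds in dimension $d-1$. Let $G\in C_b^\infty$ with $G\succ0$, let $\beta\in C_b^\infty$ be a function, and let $\nu,\tau\in\R^d$ be orthogonal. For every $\varepsilon>0$, the triple $(G,\beta\,\nu\odot G\tau,\varepsilon I)$ has correctors that are supported in $\supp\beta+B_\varepsilon$ and satisfy $|\psi|+|\nabla\psi|\le\varepsilon$.
\end{lemma}

\begin{proof}
After rescaling $\tau$, we may assume that $|\beta|\le1$. Put $\Lambda=2^{d+1}$. The closure of $G(\R^d)$ is a compact set of positive definite matrices. For each $G_0$ in this set, $(G_0,\Lambda\,\nu\odot G_0\tau,\frac\varepsilon2I)$ is admissible by Lemma \ref{lem:constant}. Choose a tolerance $\rho(G_0)$ of this triple with $\rho(G_0)|\nu||\tau|\le\varepsilon/4$. Finitely many of the open balls with centres $G_0$ and radii $\rho(G_0)/2$ cover the compact set. Call their centres $G_1,\dots,G_p$, and put $\rho_i=\rho(G_i)$.

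Since $G$ is uniformly continuous, there is $r>0$ with the following property. Each cube $Q_z=r(z+(-1,1)^d)$, $z\in\Z^d$, has diameter at most $\varepsilon$ and admits an index $i(z)$ with $|G-G_{i(z)}|\le\rho_{i(z)}$ on $Q_z$. Choose $\theta,\tilde\theta\in C_c^\infty((-1,1)^d)$ with values in $[0,1]$ such that $\tilde\theta=1$ on $\supp\theta$ and $\sum_z\theta(\cdot-z)=1$. Put $\theta_z(x)=\theta(x/r-z)$ and $\tilde\theta_z(x)=\tilde\theta(x/r-z)$.

Let $[z]$ be the class of $z$ in $(\Z/2\Z)^d$. For each of the $2^d$ classes $c$, choose smooth $1$-periodic functions $\alpha_c,\tilde\alpha_c:\R\to[0,1]$ such that the $\tilde\alpha_c$ have pairwise disjoint supports, $\tilde\alpha_c=1$ on $\supp\alpha_c$, and $\alpha_c$ has mean value $1/\Lambda$. In the following sums, $z$ runs only over those points for which $Q_z$ meets $\supp\beta$. For $\mu\ge1$ define
\[
\beta_i(x)=\sum_{i(z)=i}\beta(x)\theta_z(x)\,\alpha_{[z]}(\mu\,\nu\cdot x),\qquad
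\chi_i(x)=\sum_{i(z)=i}\tilde\theta_z(x)\,\tilde\alpha_{[z]}(\mu\,\nu\cdot x).
\]
For distinct $z,z'$, the functions $\tilde\theta_z(x)\tilde\alpha_{[z]}(\mu\,\nu\cdot x)$ and $\tilde\theta_{z'}(x)\tilde\alpha_{[z']}(\mu\,\nu\cdot x)$ have disjoint supports. Indeed, if $[z]=[z']$, then $Q_z\cap Q_{z'}=\emptyset$, and otherwise $\tilde\alpha_{[z]}$ and $\tilde\alpha_{[z']}$ have disjoint supports. So Lemma \ref{lem:glue} applies. It shows that $(G,E',\frac\varepsilon2I)$ has correctors with the required support and the required bound on $\psi$, where
\[
E'=\sum_z\beta\theta_z\,\Lambda\alpha_{[z]}(\mu\,\nu\cdot x)\;\nu\odot G_{i(z)}\tau.
\]
Write $\Lambda\alpha_c=1+h_c'$ with smooth periodic $h_c$, and put
\[
a_0=\mu^{-1}\sum_z\beta\theta_z\,h_{[z]}(\mu\,\nu\cdot x)\,G_{i(z)}\tau.
\]
This field is supported in $\supp\beta$, and uniformly in $x$ we have
\[
E'-\sg a_0-\beta\,\nu\odot G\tau=\sum_z\beta\theta_z\;\nu\odot(G_{i(z)}-G)\tau+O(1/\mu).
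\]
The sum on the right has norm at most $\varepsilon/4$. For large $\mu$, the left-hand side therefore has norm at most $\varepsilon/2$. Now (R2) and (R3) give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For $d=1$, take $f=E/G$ and $\psi=a=b=0$. Let $d\ge2$, and assume the statement in dimension $d-1$.

The space of all trace-free $d\times d$ matrices has a basis $\tau_i\nu_i^T$, $1\le i\le p=d^2-1$, with $\nu_i\cdot\tau_i=0$. For instance, take $e_je_l^T$ for $j\ne l$ and $(e_1+e_j)(e_1-e_j)^T$ for $j\ge2$. Hence $G^{-1}E=f_0I+\sum_i\beta_i\,\tau_i\nu_i^T$ with functions $f_0,\beta_i\in C_b^\infty$ supported in $\supp E$. Multiplying by $G$ and taking symmetric parts gives
\begin{equation}\label{eq:decomposition}
E=f_0G+\sum_{i=1}^p\beta_i\,\nu_i\odot G\tau_i.
\end{equation}

We treat the summands one after another. Put $G_0=G$. For $l=1,\dots,p$, let $(\psi_l,f_l,a_l,b_l)$ be the correctors that Lemma \ref{lem:variable} provides for
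\[
\big(G_{l-1},\ \beta_l\,\nu_l\odot G_{l-1}\tau_l,\ \varepsilon_lI\big),
\]
and put $G_l=G_{l-1}+D^2\psi_l\succ0$. The number $\varepsilon_l>0$ will be chosen below, in terms of the data of the earlier steps. Let $F_l=f_0+\dots+f_{l-1}$, $f=f_0+\dots+f_p$, and $\psi=\psi_1+\dots+\psi_p$, so that $G+D^2\psi=G_p$. From \eqref{eq:decomposition} we get
\[
fG_p-E=\sum_{l=1}^p\big(f_lG_l-\beta_l\,\nu_l\odot G_{l-1}\tau_l\big)+\sum_{l=1}^p\Big(F_lD^2\psi_l+\sum_{i>l}\beta_i\,\nu_i\odot(D^2\psi_l)\tau_i\Big).
\]
The $l$-th term of the second sum equals $\sg c_l-R_l$, where
\[
c_l=F_l\nabla\psi_l+\sum_{i>l}\beta_i\,(\tau_i\cdot\nabla\psi_l)\,\nu_i,\qquad
R_l=\nabla F_l\odot\nabla\psi_l+\sum_{i>l}(\tau_i\cdot\nabla\psi_l)\,\nabla\beta_i\odot\nu_i.
\]
As $|\nabla\psi_l|\le\varepsilon_l$, we have $|R_l|\le C_l\varepsilon_l$, where $C_l$ depends only on $F_l$ and on the $\beta_i,\nu_i,\tau_i$. These are known before step $l$, so we may choose $\varepsilon_l$ with $(1+C_l)\varepsilon_l\le\varepsilon/p$. With $a=\sum_l(a_l+c_l)$ and $b=\sum_lb_l$, we obtain
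\begin{align*}
&\varepsilon I+\sg b\pm(fG_p-E-\sg a)\\
&\quad=\sum_{l=1}^p\Big[\varepsilon_lI+\sg b_l\pm\big(f_lG_l-\beta_l\,\nu_l\odot G_{l-1}\tau_l-\sg a_l\big)\Big]+\sum_{l=1}^p\Big[\Big(\frac\varepsilon p-\varepsilon_l\Big)I\mp R_l\Big].
\end{align*}
Each term of the first sum is $\succ0$, and each term of the second is $\ge0$. Thus $(\psi,f,a,b)$ are correctors for $(G,E,\varepsilon I)$. They are supported in $\supp E+B_\varepsilon$, and $|\psi|+|\nabla\psi|\le\sum_l\varepsilon_l\le\varepsilon$.
\end{proof}

\section{Universal reference functions}\label{sec:universal}

For $\varphi\in C_c^\infty(\R^n)$ and $q\in\Cofi$, define $\Phi_{\varphi,q}\in C(\Lip^{n-1})$ by
\[
\Phi_{\varphi,q}(v_1,\dots,v_{n-1})=\int_{\R^n}\varphi\,d\MA(v_1,\dots,v_{n-1},q).
\]
Since $\Lip^{n-1}$ is compact, $C(\Lip^{n-1})$ is separable in the supremum norm $\|\cdot\|_\infty$, and $q\mapsto\Phi_{\varphi,q}$ is continuous.

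\begin{definition}\label{def:universal}
A function $g\in\Cofi$ is \emph{universal} if the following holds for every $R\in\N$. Each $\Phi_{\varphi,q}$ with $\varphi\in C_c^\infty(U_R)$ and $q\in\Cofi$ is a uniform limit of functions $\Phi_{f,g}$ with $f\in C_c^\infty(U_R)$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $R\in\N$, $\varphi\in C_c^\infty(U_R)$, $q\in\Cofi$, and $\varepsilon>0$. The set of all $M\in\K^{n+1}$ for which there is $f\in C_c^\infty(U_R)$ with $\|\Phi_{f,g_M}-\Phi_{\varphi,q}\|_\infty<\varepsilon$ is open and dense.
\end{lemma}

\begin{proof}
The set is open because $M\mapsto\Phi_{f,g_M}$ is continuous for fixed $f$. To prove that it is dense, we may assume that $q$ is smooth. Let $M_0$ be of class $C^\infty_+$. Choose $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $U_R$, and put
\[
G=\chi D^2g_{M_0}+(1-\chi)I,\qquad E=\varphi D^2q.
\]
Let $\delta>0$ be so small that $\supp\varphi+B_\delta\subset U_R$. Proposition \ref{prop:main} gives correctors $(\psi,f,a,b)$ for $(G,E,\delta I)$ with compact supports in $U_R$ and with $|\psi|\le\delta$. The Hessian of $g_{M_0}+\psi$ is positive definite everywhere. By Lemma \ref{lem:perturb}, $g_{M_0}+\psi=g_M$ for a body $M$ at distance at most $\delta$ from $M_0$. On $U_R$, condition \eqref{eq:admissible} gives
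\[
\pm\big(fD^2g_M-\varphi D^2q-\sg a\big)\le\delta I+\sg b.
\]

Let $v_1,\dots,v_{n-1}\in\Lip$ be smooth, and let $T$ be the field \eqref{eq:T}. By \eqref{eq:DPT}, pairing with $T$ preserves the inequality, and the integrals of $\langle\sg a,T\rangle$ and $\langle\sg b,T\rangle$ over $U_R$ vanish. Hence
\[
\big|(\Phi_{f,g_M}-\Phi_{\varphi,q})(v_1,\dots,v_{n-1})\big|\le\delta\int_{U_R}\langle I,T\rangle\,dx\le\delta\,\big\|\Phi_{\chi,|\cdot|^2/2}\big\|_\infty.
\]
Smooth functions are dense in $\Lip$, so this bound holds on all of $\Lip^{n-1}$. The last norm does not depend on $\delta$. Letting $\delta\to0$, we see that $M_0$ lies in the closure of our set.
\end{proof}

\begin{proposition}\label{prop:generic}
The bodies $M$ for which $g_M$ is universal form a dense $G_\delta$ subset of $\K^{n+1}$.
\end{proposition}

\begin{proof}
For each $R\in\N$, choose a countable dense subset of $\{\Phi_{\varphi,q}:\varphi\in C_c^\infty(U_R),\,q\in\Cofi\}$. Consider the sets of Lemma \ref{lem:dense} for all $R$, all members of these subsets, and $\varepsilon=1,\frac12,\frac13,\dots$. Their intersection consists exactly of the bodies $M$ for which $g_M$ is universal. It is dense by Baire's theorem.
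\end{proof}

The approximation in Definition \ref{def:universal} is uniform in all the remaining arguments. It can therefore be repeated, so that a universal function replaces any number of reference functions.

\begin{lemma}\label{lem:replace}
Let $g$ be universal, $1\le k\le n$, $R\in\N$, $\varphi\in C_c^\infty(U_R)$, and $q_1,\dots,q_{n-k}\in\Cofi$. For every $\varepsilon>0$ there is $\zeta\in C_c^\infty(U_R)$ such that
\[
\sup_{v\in\Lip}\Big|\int_{\R^n}\zeta\,d\MA(v[k],g[n-k])-\int_{\R^n}\varphi\,d\MA(v[k],q_1,\dots,q_{n-k})\Big|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
We construct $f_0=\varphi,f_1,\dots,f_{n-k}\in C_c^\infty(U_R)$ such that, for all $v\in\Lip$ and $1\le i\le n-k$,
\begin{multline*}
\Big|\int f_i\,d\MA(v[k],g[i],q_{i+1},\dots,q_{n-k})\\
-\int f_{i-1}\,d\MA(v[k],g[i-1],q_i,\dots,q_{n-k})\Big|\le\frac\varepsilon n.
\end{multline*}
Then $\zeta=f_{n-k}$ has the required property.

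Suppose that $f_{i-1}$ has been chosen. The two measures have the $n-1$ arguments $v[k]$, $g[i-1]$, $q_{i+1},\dots,q_{n-k}$ in common. By \eqref{eq:lipext}, each of the functions $g,q_{i+1},\dots,q_{n-k}$ coincides on $B_R$, up to an additive constant, with a positive multiple of an element of $\Lip$. By locality and multilinearity, the left-hand side is at most $C\|\Phi_{f_i,g}-\Phi_{f_{i-1},q_i}\|_\infty$, with $C$ independent of $v$ and $f_i$. As $g$ is universal, $f_i$ can be chosen to make this as small as we wish.
\end{proof}

\section{Proof of Theorems \ref{thm:twoterms} and \ref{thm:onemeasure}}\label{sec:prooffunctions}

We work with $F=Z^*\in\mathcal V_k$. As in \cite{KU,KnoerrPWS}, we begin by mollifying $F$ with respect to translations.

\begin{proof}[Proof of Theorem \ref{thm:onemeasure}]
The integrals in the theorem define continuous, epi-translation invariant valuations that are epi-homogeneous of degree $k$. These properties pass to limits that are uniform on compact sets, since $\Cosc$ is metrizable. This proves one implication.

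For the other, let $M$ be any body for which $g=g_M$ is universal, see Proposition \ref{prop:generic}. Put $\ell=\lfloor M\rfloor$, so that $\ell^*=g$. For $R\in\N$, let $X_R$ be the closure in $C(\Lip)$ of the linear space of all functions
\[
v\mapsto\int_{\R^n}\zeta\,d\MA(v[k],g[n-k]),\qquad\zeta\in C_c^\infty(U_R).
\]
By Lemma \ref{lem:convergence}, it is enough to show that $F|_\Lip\in X_R$ for some $R$.

For $\rho\in C_c^\infty(\R^n)$, define $F_\rho\in\mathcal V_k$ by
\[
F_\rho(v)=\int_{\R^n}F(v(\cdot+x))\,\rho(x)\,dx.
\]
The map $(x,v)\mapsto F(v(\cdot+x))$ is continuous. So for each compact $\mathcal C\subset\Cofi$ and each $r>0$ there is a constant $C$ with
\begin{equation}\label{eq:mollify}
\sup_{\mathcal C}|F_\rho|\le C\|\rho\|_{L^1}\quad\text{whenever }\supp\rho\subset B_r.
\end{equation}
Moreover, $F_\rho(v(\cdot+y))=F_{\rho(\cdot-y)}(v)$. Together with \eqref{eq:mollify}, this shows that $F_\rho$ satisfies the smoothness hypothesis of Theorem \ref{thm:Knoerr}. That theorem and Lemma \ref{lem:replace} imply that $F_\rho|_\Lip\in X_R$ for some $R$, which may depend on $\rho$.

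To remove this dependence, let $\mathcal D$ be the Fr\'echet space of smooth functions supported in $B_1$. By \eqref{eq:mollify}, the sets $\{\rho\in\mathcal D:F_\rho|_\Lip\in X_R\}$, $R\in\N$, are closed linear subspaces, and we have just seen that they cover $\mathcal D$. By Baire's theorem one of them has an interior point, so it is equal to $\mathcal D$. Fix the corresponding $R$. If $\rho_j\in\mathcal D$ is a non-negative approximate identity whose supports shrink to the origin, then $F_{\rho_j}\to F$ uniformly on $\Lip$. Hence $F|_\Lip\in X_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoterms}]
Put $m=n+1-k$. By Theorem \ref{thm:onemeasure} there are $R>0$ and $M\in\K^{n+1}$ with the following property: for every $\varepsilon>0$ there is $\zeta\in C_c^\infty(U_R)$ such that
\begin{equation}\label{eq:approx}
\sup_{v\in\Lip}\Big|F(v)-\int_{\R^n}\zeta\,d\MA(v[k],g_M[m-1])\Big|<\varepsilon.
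\end{equation}
Fix $\varepsilon$ and $\zeta$. Then \eqref{eq:approx} also holds with $M$ replaced by a sufficiently close body $W$ of class $C^\infty_+$. For small $s>0$, Lemma \ref{lem:perturb} gives a body $L_s$ with $g_{L_s}=g_W+s\zeta$. Define $F^s\in\mathcal V_k$ by
\[
F^s(v)=\frac1m\sum_{i=0}^{m-1}\int_{\R^n}\zeta\,d\MA(v[k],g_{L_s}[i],g_W[m-1-i]).
\]
The value $F^s(v)$ depends only on $v|_{B_R}$. As $s\to0$, the valuations $F^s$ converge uniformly on $\Lip$ to the integral in \eqref{eq:approx} for the body $W$. We can thus fix $s$ with $\sup_\Lip|F-F^s|<\varepsilon$.

Consider the signed measure
\[
\sigma_v=\MA(v[k-1],g_{L_s}[m])-\MA(v[k-1],g_W[m]),
\]
which is supported in $\supp\zeta$ by locality. We claim that
\begin{equation}\label{eq:parts}
\int_{U_R}v\,d\sigma_v=ms\,F^s(v)\quad\text{for all }v\in\Cofi.
\end{equation}
Inserting a cut-off function that equals $1$ on $\supp\zeta$, we see that the left-hand side is continuous in $v$. So we may assume that $v$ is smooth. Let $T_i=T(v[k-1],g_{L_s}[i],g_W[m-1-i])$ be the fields defined by \eqref{eq:T}. By multilinearity, $\sigma_v$ has the density $s\sum_{i=0}^{m-1}\langle D^2\zeta,T_i\rangle$. Since $T_i$ is symmetric and divergence free,
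\[
\int_{\R^n}v\,\langle D^2\zeta,T_i\rangle\,dx=-\int_{\R^n}\langle\nabla v\odot\nabla\zeta,T_i\rangle\,dx=\int_{\R^n}\zeta\,\langle D^2v,T_i\rangle\,dx.
\]
Summing over $i$ gives \eqref{eq:parts}.

Now put $c=(ms)^{-1/m}$, $\ell=\lfloor cL_s\rfloor$, and $w=\lfloor cW\rfloor$. Then $\ell^*-w^*=cs\zeta$ has compact support in $U_R$. By \eqref{eq:parts}, the expression in the second statement of the theorem, formed with $\ell$ and $w$, is equal to $F^s(u^*)$. In particular, it is a continuous, epi-translation invariant valuation. Carrying out this construction for $\varepsilon=1/j$ gives $\ell_j$ and $w_j$, and the convergence follows from Lemma \ref{lem:convergence}.
\end{proof}

Let us compare the case $k=1$ with Theorem \ref{thm:KU}. The measure $\MA(\ell_j^*)$ is the image under $\nabla\ell_j$ of the Lebesgue measure on $\dom(\ell_j)$, and likewise for $w_j$. The two measures agree outside $U_R$. Both integrate $\sqrt{1+|y|^2}$ by \eqref{eq:chart}, because $\ell_j$ and $w_j$ come from convex bodies. For $u\in\Coco$, the function $u^*$ grows at most linearly. So we may extend both integrals in Theorem \ref{thm:twoterms} to $\R^n$ without changing their difference, and this gives the formula in Theorem \ref{thm:KU}.

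\section{Proof of Theorem \ref{thm:bodies}}\label{sec:proofbodies}

We apply Lemma \ref{lem:replace} on finitely many half spheres.

\begin{proof}[Proof of Theorem \ref{thm:bodies}]
Each of the statements 2 and 3 implies statement 1, since $\Val_k$ is closed under limits that are uniform on compact sets.

Choose a finite set $\Theta\subset\mathrm O(n+1)$ such that the half spheres $\vartheta^{-1}\sph^n_-$, $\vartheta\in\Theta$, cover $\sph^n$. Let $\mathcal G_0$ be the set of bodies $M$ such that $g_{\vartheta M}$ is universal for all $\vartheta\in\Theta$. By Proposition \ref{prop:generic}, it is a dense $G_\delta$ set.

We first show that 1 implies 2 for $M\in\mathcal G_0$. Let $X$ be the closure in $\Val_k$ of the linear space of all valuations $K\mapsto\int\eta\,dS(K[k],M[n-k])$ with $\eta\in C^\infty(\sph^n)$. We have to prove that $X=\Val_k$. By Theorem \ref{thm:Alesker} and \eqref{eq:mixedvolume}, it suffices to show that $X$ contains every valuation
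\begin{equation}\label{eq:generator}
K\mapsto\int_{\sph^n}\eta\,dS(K[k],L_1,\dots,L_{n-k})
\end{equation}
with $\eta\in C(\sph^n)$ and $L_i\in\K^{n+1}$. By uniform approximation and a partition of unity, we may assume that $\eta\in C_c^\infty(\vartheta^{-1}\sph^n_-)$ for some $\vartheta\in\Theta$. After applying $\vartheta$ to all bodies, we may assume that $\eta\in C_c^\infty(\sph^n_-)$ and that $g_M$ is universal.

By \eqref{eq:chart}, the integral in \eqref{eq:generator} equals $\int\hat\eta\,d\MA(g_K[k],g_{L_1},\dots,g_{L_{n-k}})$. If $K\subset B_1$, then $g_K-g_K(0)\in\Lip$. Lemma \ref{lem:replace} therefore approximates this integral, uniformly for $K\subset B_1$, by integrals $\int\zeta\,d\MA(g_K[k],g_M[n-k])$ with $\zeta\in C_c^\infty(\R^n)$. By \eqref{eq:chart} again, these define elements of $X$. Hence $X=\Val_k$.

For statement 3, put $m=n+1-k$. Given $Y\in\Val_k$ and $\varepsilon>0$, let $\mathcal O(k,Y,\varepsilon)$ be the set of bodies $M$ for which there are $L\in\K^{n+1}$ and $t>0$ with
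\[
\big\|Y-V(\cdot[k],L[m])+t\,V(\cdot[k],M[m])\big\|<\varepsilon.
\]
This set is open. To see that it is dense, let $M_0\in\mathcal G_0$. By the first part of the proof, there is $\eta\in C^\infty(\sph^n)$ such that
\[
\Big\|Y-\int_{\sph^n}\eta\,dS(\cdot[k],M[m-1])\Big\|<\varepsilon
\]
holds for $M=M_0$, and hence for all $M$ close to $M_0$. Let $M$ be such a body of class $C^\infty_+$. For small $s>0$, the function $h_M+s\eta$ is the restriction to $\sph^n$ of the support function of a body $L_s$. A telescoping sum and \eqref{eq:mixedvolume} give
\[
\frac{n+1}{ms}\big(V(K[k],L_s[m])-V(K[k],M[m])\big)=\frac1m\sum_{i=0}^{m-1}\int_{\sph^n}\eta\,dS(K[k],L_s[i],M[m-1-i]).
\]
As $s\to0$, the right-hand side converges to $\int\eta\,dS(K[k],M[m-1])$, uniformly for $K\subset B_1$. Taking $s$ small, $t=(n+1)/(ms)$, and $L=t^{1/m}L_s$, we find that $M\in\mathcal O(k,Y,\varepsilon)$. So the closure of $\mathcal O(k,Y,\varepsilon)$ contains the dense set $\mathcal G_0$.

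Finally, let $\mathcal G$ be the intersection of $\mathcal G_0$ with the sets $\mathcal O(k,Y,1/j)$, where $1\le k\le n$, $j\in\N$, and $Y$ runs through a countable dense subset of $\Val_k$. Then $\mathcal G$ is a dense $G_\delta$ set, and for $M\in\mathcal G$ statement 1 implies both 2 and 3.
\end{proof}

We close with three observations on the sharpness of Theorem \ref{thm:bodies}, for $1\le k\le n$.

First, one mixed volume is not enough. Mixed volumes are non-negative, so a limit of real multiples of single mixed volumes does not change sign. On the other hand, $\Val_k$ contains valuations that take both signs. An example is
\[
K\mapsto V(K[k],J,B_1[n-k])-c\,V(K[k],B_1[n+1-k])
\]
for a segment $J$ of positive length and small $c>0$. It is positive at $B_1$ and negative at a $k$-dimensional body that contains $J$.

Second, the limit in statement 3 cannot be omitted, because the linear span of the mixed volumes is a proper subspace of $\Val_k$ \cite[Section 4]{KnoerrMixed}.

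Third, the theorem is not true for every $M$. If $M$ is a ball, then $\eta\mapsto\int\eta\,dS(\cdot[k],M[n-k])$ commutes with rotations. The closure of its image therefore contains only those irreducible representations of $\mathrm{SO}(n+1)$ that occur in $C(\sph^n)$. For $2\le k\le n-1$, the complexification of $\Val_k$ also contains the representation with highest weight $(2,2,0,\dots,0)$ \cite{ABS}, which is not among them. So statement 2 fails for balls in these degrees. The same is true of statement 3 in the form used in the proof of Theorem \ref{thm:KU} for $k=1$, where the two bodies differ by a first-order perturbation of a ball, since such limits are of the type in statement 2.

\end{document}
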